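\documentclass[a4paper, 11pt]{article}
\usepackage[round]{natbib}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fh}{\hat f}
\newcommand{\sfb}{\overline \sigma_\varphi}
\newcommand{\ups}{\upsilon_\varphi}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title{A short proof of the Smirnov-Bickel-Rosenblatt theorem for
compactly-supported wavelets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A confidence band for an unknown function requires the law of the largest
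random error of its estimator. For estimators built from compactly-supported
wavelets, Bull showed that this error is asymptotically Gumbel, using the
extreme value theory of cyclostationary Gaussian processes. We give a short
proof from an identity for sums of two squares, dominated convergence, and a
linear recursion. The theorem is false as originally printed: some constants
need correcting, and its threshold is not accurate at very small significance
levels. We prove the corrected theorem under the original assumptions,
uniformly over the original ranges of levels, and find exactly where a
threshold of the original form is accurate.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Suppose that \(\fh\) is a nonparametric estimate of a function \(f\), and that
we want a confidence band for \(f\) on \([0,1]\). Once the bias is under
control, the width of the band is set by the quantiles of the variance term
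\[\norm{\fh - \E \fh}_\infty \coloneqq
\sup_{x \in [0,1]} \abs{\fh(x) - \E \fh(x)}.\]
Suitably normalised, such suprema often have a Gumbel limit. The first results
of this kind were those of \citet{smirnov} on histograms and \citet{bickel} on
kernel density estimates.

Wavelet estimates lead to Gaussian processes that are cyclostationary, meaning
that their law is invariant under integer shifts. \citet{gine} obtained the
Gumbel limit for Battle-Lemari\'e wavelets of low order. \citet{bull} then
treated compactly-supported wavelets, on the line and on the interval, when the
variance has a single nondegenerate maximum in each period. His theorem also
controls the relative error of the approximation, uniformly over small
significance levels.

Bull's proof, the only one we know of, has several layers. It verifies the
hypotheses of Theorem 2 of \citet{gine}, which rests on a limit theorem of
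\citet{husler}. To obtain uniformity, it then follows the error terms through
H\"usler's proof and through the estimates of \citet{seleznjev}.

We give a direct proof which quotes no result on Gaussian extremes. Within one
period, the process can be written as \(\xi r(t) + G(t) s(t)\), where \(\xi\)
is its value at the point of largest variance, \(G\) is independent of \(\xi\),
and \(r^2 + s^2 = 1\). The identity
\[(\xi r + G s)^2 = \xi^2 + G^2 - (\xi s - G r)^2\]
gives both a bound on the squared maximum and its behaviour for large \(\xi\).
Dominated convergence then yields the exact tail of the maximum, and also shows
that two periods rarely have large maxima together. Distant periods are
independent, so a linear recursion combines the periods, with a relative error
that does not depend on their number. No discretisation, comparison inequality
or count of crossings is needed.

The tail formula for one period is not new. Such formulae follow from the
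double sum method \citep{piterbarg}, and for processes of finite rank from the
volume of tubes \citep*[Corollary 2.10]{kuriki}; see also \citet*{hashorva} on
homogeneous functions of Gaussian vectors. Closest in plan is the work of
\citet*{konakov}, who study projection estimates with independent blocks, and
treat each block by Rice's method. Conditioning on the value \(u + y/u\) at one
point is a standard device, going back to \citet{pickands}. Our recursion proves
a quantitative form of the theorem of \citet{watson} on \(m\)-dependent
sequences, with error terms familiar from the Chen-Stein method
\citep*{arratia}. Our contribution is the use of the identity above in place of
the local theory, and the resulting elementary proof of the whole theorem.

The statement printed in \citet{bull} cannot be proved, because it is false. We
keep its assumptions and its ranges of levels, and correct its constants and its
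threshold. Section~\ref{sec:results} contains the corrected theorem, and
Section~\ref{sec:comparison} shows why each change is needed. The proof is in
Appendix~\ref{app:proofs}.

\section{Results}
\label{sec:results}

Fix an orthonormal multiresolution analysis of \(L^2(\R)\), with real scaling
function \(\varphi\) and wavelet \(\psi\).

\begin{assumption}
\label{ass:basis}
The function \(\varphi\) is of class \(C^2\), and both \(\varphi\) and \(\psi\)
vanish outside \([1-K, K]\), for some positive integer \(K\).
\end{assumption}

On \(\R\) we use the functions
\begin{equation}
\label{eq:wavelets}
\varphi_{j,k}(x) \coloneqq 2^{j/2}\varphi(2^j x - k), \qquad
\psi_{j,k}(x) \coloneqq 2^{j/2}\psi(2^j x - k), \qquad k \in \Z,
\end{equation}
at levels \(j \ge j_0\). On \([0,1]\) we use the same symbols, with
\(0 \le k < 2^j\), for the boundary-corrected functions of \citet*{cohen}, built
from a wavelet with \(N\) vanishing moments. We need two standard properties of
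these constructions.
\begin{enumerate}
\item[(W1)] In both cases, the \(\varphi_{j_0,k}\) together with the
  \(\psi_{l,k}\), \(j_0 \le l < j\), form an orthonormal basis of a space
  \(V_j\). The \(\varphi_{j,k}\) form another orthonormal basis of \(V_j\).
\item[(W2)] On \([0,1]\), \(\varphi_{j,k}\) is as in \eqref{eq:wavelets} when
  \(N \le k < 2^j - N\). The other \(2N\) scaling functions have the form
  \(2^{j/2}h(2^j x)\) or \(2^{j/2}h(2^j(1-x))\), where \(h\) belongs to a fixed
  finite set of bounded, compactly-supported functions.
\end{enumerate}

The second assumption concerns the variance. \citet{bull} verified it
numerically for the Daubechies and symlet families with \(6 \le N \le 20\). That
computation is separate from the theorem, and we do not revisit it.

\begin{assumption}
\label{ass:maximum}
Let \(\sigma_\varphi^2(t) \coloneqq \sum_{k \in \Z} \varphi(t-k)^2\) and
\(\sfb \coloneqq \max_t \sigma_\varphi(t)\). Exactly one \(t_0 \in [0,1)\) has
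\(\sigma_\varphi(t_0) = \sfb\), and there \((\sigma_\varphi^2)''(t_0) < 0\).
\end{assumption}

We observe the coefficients of \(f\) along the \(\varphi_{j_0,k}\) and
\(\psi_{l,k}\), with independent \(N(0, \sigma^2)\) errors; the white noise
model corresponds to \(\sigma^2 = 1/n\). Calling the observations
\(\hat\alpha_k\) and \(\hat\beta_{l,k}\), we form the projection estimate
\[\fh(j) \coloneqq \sum_k \hat\alpha_k \varphi_{j_0,k}
+ \sum_{j_0 \le l < j} \sum_k \hat\beta_{l,k} \psi_{l,k}.\]
The normalisation involves the constant
\[\ups \coloneqq
-\frac{\sum_{k \in \Z} \varphi'(t_0-k)^2}{\sfb\, \sigma_\varphi''(t_0)} \ge 0.\]
For real \(j > 0\) and \(\gamma \in (0,1)\), put
\begin{align*}
a(j) &\coloneqq \sqrt{2 j \log 2}, &
b(j) &\coloneqq a(j) - \frac{\log(\pi j \log 2) - \log(1 + \ups)}{2a(j)},\\
c(j) &\coloneqq \sigma\, \sfb\, 2^{j/2}, &
x(\gamma) &\coloneqq -\log(-\log(1-\gamma)).
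\end{align*}
For integer \(j\), write the tail of the variance term as
\[P_j(u) \coloneqq \P\bigl(\norm{\fh(j) - \E \fh(j)}_\infty > c(j)\, u\bigr).\]

\begin{theorem}
\label{thm:result}
Suppose that Assumptions \ref{ass:basis} and \ref{ass:maximum} hold. Take
integers \(j_n \to \infty\) and \(\gamma_0 \in (0,1)\), and define \(\Gamma_n\)
as follows.
\begin{enumerate}
\item[(i)] For the basis on \(\R\), let \(\Gamma_n \coloneqq (0, \gamma_0]\).
\item[(ii)] For the basis on \([0,1]\), let
  \(\Gamma_n \coloneqq [\gamma_n, \gamma_0]\), where
  \(0 < \gamma_n < \gamma_0\) and \(\gamma_n^{-1} = o(e^{Cj_n})\) for every
  \(C > 0\).
\end{enumerate}
In both cases, as \(n \to \infty\),
\begin{equation}
\label{eq:main}
\sup_{\gamma \in \Gamma_n} \abs*{\gamma^{-1}
P_{j_n}\left(b\Bigl(j_n + \frac{x(\gamma)}{\log 2}\Bigr)\right) - 1} \to 0,
\end{equation}
and
\begin{equation}
\label{eq:affine}
\sup_{\gamma \in \Gamma_n} \abs*{\gamma^{-1}
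P_{j_n}\left(\frac{x(\gamma)}{a(j_n)} + b(j_n)\right)
- \exp\left(-\frac{x(\gamma)^2}{2a(j_n)^2}\right)} \to 0.
\end{equation}
\end{theorem}

For fixed \(\gamma\), the exponential in \eqref{eq:affine} tends to 1, and we
recover the Gumbel limit. The affine threshold in \eqref{eq:affine} is a
first-order approximation to the threshold in \eqref{eq:main}, since
\(b'(j) \sim \log 2 / a(j)\).

\section{Comparison with the original statement}
\label{sec:comparison}

Theorem 2.3 of \citet{bull}, in the arXiv version to which we refer throughout,
asserts \eqref{eq:affine} with 1 in place of the exponential. It also defines
\(\fh(j)\), \(c(j)\) and \(b(j)\) slightly differently.

The first two of these definitions contain misprints. The wavelet levels there
run over \(j_0 < l \le j\), which omits level \(j_0\), and \(c(j)\) has
\(\sigma\) in the denominator. Bull's proof takes the normalised error to be
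\(\sfb^{-1} 2^{-j/2} \sum_k Z_k \varphi_{j,k}\), with standard normal \(Z_k\).
This is what our definitions give.

The printed \(b(j)\) has \(\tfrac12 \log(1+\ups)\) where ours has
\(\log(1+\ups)\). This amounts to lowering \(x(\gamma)\) by
\(\tfrac14 \log(1+\ups)\). By \eqref{eq:affine}, the exceedance probability at a
fixed nominal level \(\gamma\) then tends to
\[1 - (1-\gamma)^{(1+\ups)^{1/4}},\]
which exceeds \(\gamma\) whenever \(\ups > 0\). For Daubechies wavelets with
\(N = 6\) and \(N = 20\), Bull's Table~1 gives \(\ups \approx 0.222\) and
\(0.722\), so a nominal level of \(0.05\) becomes about \(0.0525\) and
\(0.0571\). Our constant comes from the factor \(\sqrt{1+\ups}\) in
Lemma~\ref{lem:period}, which agrees with \citet[Corollary 2.10]{kuriki}.

Finally, no affine threshold can be accurate throughout case (i), whatever its
constants. For fixed \(j\), the error on \([0,1]\) is a finite combination of
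bounded functions with Gaussian coefficients, so \(P_j(u) \le C e^{-u^2/C}\) for
some \(C\) and all \(u > 0\). On the other hand, \(\gamma \sim e^{-x(\gamma)}\)
as \(\gamma \to 0\). If \(u\) is an affine function of \(x(\gamma)\) with
positive slope, then \(\gamma^{-1} P_j(u) \to 0\) as \(\gamma \to 0\). The
supremum in the printed statement is therefore at least 1 for every \(n\).
Bull's Lemma A.1 uses an exact inverse of the tail approximation; the problem
arises when his Lemma A.2 replaces it by an affine function.

Theorem~\ref{thm:result} shows precisely what survives, once the constants are
corrected. We have \(x(\gamma) = \log \gamma^{-1} + O(1)\) on \((0, \gamma_0]\).
By \eqref{eq:affine}, the original conclusion thus holds on
\([\gamma_n, \gamma_0]\), in either case, if and only if
\[\log \gamma_n^{-1} = o\bigl(\sqrt{j_n}\bigr).\]
On all of \(\Gamma_n\), the affine threshold is exceeded with probability at
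most \((1+o(1))\gamma\). The threshold in \eqref{eq:main} restores the two-sided
conclusion on all of \(\Gamma_n\).

\appendix

\section{Proofs}
\label{app:proofs}

We begin by comparing a union of locally dependent events with a union of
independent ones. The bound does not involve the number of events, and this is
the source of the uniformity in the theorem.

\begin{lemma}
\label{lem:union}
Let \(A_1, \dots, A_T\) be events, each of probability \(p > 0\). Suppose that
each \(A_i\) is independent of \(\sigma(A_l : l < i - m)\), and that
\(\P(A_i \cap A_l) \le \varepsilon p\) whenever \(0 < i - l \le m\). Then
\[\abs*{\frac{\P(A_1 \cup \dots \cup A_T)}{1 - (1-p)^T} - 1}
\le m(\varepsilon + p).\]
\end{lemma}

\begin{proof}
Let \(B_i\) be the indicator that none of \(A_1, \dots, A_i\) occurs, with
\(B_i = 1\) for \(i \le 0\), and let \(q_i \coloneqq \E B_i\). Since \(A_i\) is
independent of \(B_{i-m-1}\),
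\[q_i - (1-p) q_{i-1} = \E[(p - \one_{A_i}) B_{i-1}]
= \E[(\one_{A_i} - p)(B_{i-m-1} - B_{i-1})].\]
The last factor is nonnegative, and at most the sum of the \(\one_{A_l}\) with
\(0 < i - l \le m\). Hence
\(\abs{q_i - (1-p)q_{i-1}} \le m(\varepsilon + p)p\). Multiplying by
\((1-p)^{T-i}\) and summing over \(i = 1, \dots, T\) gives
\[\abs{q_T - (1-p)^T} \le m(\varepsilon + p)\bigl(1 - (1-p)^T\bigr). \qedhere\]
\end{proof}

Our events will be exceedances within single periods. For independent standard
normal variables \(Z_k\), define
\[X(t) \coloneqq \sfb^{-1} \sum_{k \in \Z} \varphi(t-k) Z_k, \qquad
M_i \coloneqq \max_{\abs{t-i} \le 1/2} \abs{X(t_0 + t)}, \quad i \in \Z.\]

\begin{lemma}
\label{lem:period}
As \(u \to \infty\),
\[\P(M_0 > u) \sim \mu(u) \coloneqq
\sqrt{1+\ups}\, \sqrt{\frac{2}{\pi}}\, \frac{e^{-u^2/2}}{u},\]
and \(\P(M_0 > u,\, M_i > u) = o(\mu(u))\) for each fixed \(i \ge 1\).
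\end{lemma}

\begin{proof}
Only finitely many \(Z_k\) enter \(M_0\) and \(M_i\). We may therefore work in
finite dimensions, and write \(X(t_0+t) = \langle v(t), Z \rangle\), where \(Z\)
is a standard normal vector and \(v(t)\) has entries
\(\varphi(t_0+t-k)/\sfb\). By Assumption~\ref{ass:maximum},
\(\abs{v(t)} \le 1\), with equality exactly at integers. Setting
\(v_0 \coloneqq v(0)\) and \(\kappa \coloneqq -\sigma_\varphi''(t_0)/\sfb > 0\),
we have
\[\abs{v(t)}^2 = 1 - \kappa t^2 + o(t^2), \qquad v'(0) \perp v_0, \qquad
\abs{v'(0)}^2 = \kappa \ups.\]
Split off the components along \(v_0\):
\[v(t) = r(t) v_0 + w(t), \qquad Z = \xi v_0 + W, \qquad w(t),\, W \perp v_0.\]
Then \(\xi\) is standard normal, and independent of \(W\).

\medskip\noindent\emph{The maximum.}
For \(\abs{t} \le \tfrac12\), let
\(s(t) \coloneqq \operatorname{sgn}(t) \sqrt{1 - r(t)^2}\). This function is
continuous, and
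\[s(t)^2 = \abs{w(t)}^2 + 1 - \abs{v(t)}^2.\]
So for \(t \ne 0\), the vector \(g(t) \coloneqq w(t)/s(t)\) is well defined,
with \(\abs{g(t)} < 1\). As \(t \to 0\), we have \(w(t) = t v'(0) + o(t)\), and
hence \(s(t) \sim t \sqrt{\kappa(1+\ups)}\). Thus \(g\) extends continuously to
0, with \(\abs{g(0)}^2 = \ups/(1+\ups)\). By compactness,
\(\rho \coloneqq \max \abs{g} < 1\).

Put \(G(t) \coloneqq \langle g(t), W \rangle\), so that
\(X(t_0+t) = \xi r(t) + G(t) s(t)\). Since \(r^2 + s^2 = 1\),
\[D(\xi, W) \coloneqq M_0^2 - \xi^2 = \max_{\abs{t} \le 1/2}
\Bigl\{ G(t)^2 - \bigl(\xi s(t) - G(t) r(t)\bigr)^2 \Bigr\}.\]
For each fixed \(W\), it follows that
\begin{equation}
\label{eq:D}
D(\xi, W) \le R \coloneqq \rho^2 \abs{W}^2, \qquad
\lim_{\xi \to \infty} D(\xi, W) = G(0)^2.
\end{equation}
To see the limit, fix \(\delta \in (0, \tfrac12)\). As \(\xi \to \infty\), the
function \(\xi s - G r\) tends uniformly to \(+\infty\) on
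\([\delta, \tfrac12]\) and to \(-\infty\) on \([-\tfrac12, -\delta]\), so it
eventually has a zero in \([-\delta, \delta]\). For large \(\xi\), \(D\)
therefore lies between the minimum and the maximum of \(G^2\) on
\([-\delta, \delta]\). Now let \(\delta \to 0\).

\medskip\noindent\emph{Its tail.}
By the symmetry \(Z \mapsto -Z\), we may integrate over \(\xi > 0\) and double
the result. Substitute \(\xi = u + y/u\), and write
\(z \coloneqq \xi^2 - u^2 = y(2 + y/u^2)\). This gives
\begin{equation}
\label{eq:integral}
\P(M_0 > u) = \sqrt{\frac{2}{\pi}}\, \frac{e^{-u^2/2}}{u}\;
\E \int_{-u^2}^\infty e^{-z/2}\, \one\{z > -D(u + y/u, W)\}\, dy.
\end{equation}
For \(y \ge 0\), the integrand is at most \(e^{-y}\). For \(-u^2 < y < 0\), we
have \(z \le y\), so by \eqref{eq:D} the integrand is at most
\(e^{R/2} \one\{y > -R\}\). These bounds do not depend on \(u\), and integrate
to \(1 + R e^{R/2}\), which has finite mean because \(\rho < 1\). By
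\eqref{eq:D} and dominated convergence, the expectation in \eqref{eq:integral}
tends to
\[\E \int_{-G(0)^2/2}^\infty e^{-y}\, dy = \E\, e^{G(0)^2/2}
= \bigl(1 - \abs{g(0)}^2\bigr)^{-1/2} = \sqrt{1+\ups}.\]

\medskip\noindent\emph{Two periods.}
For \(\abs{t-i} \le \tfrac12\), we have \(\abs{r(t)} < 1\). Indeed,
\(\abs{v(t)} < 1\) unless \(t = i\), while \(v(i) \ne \pm v_0\) because the
support of \(v(i)\) is that of \(v_0\) shifted by \(i\). Hence
\(M_i \le \theta \abs{\xi} + \abs{W}\) for a constant \(\theta < 1\). For fixed
\(y\) and \(W\), with \(\xi = u + y/u\), this is less than \(u\) once \(u\) is
large. Now \(\P(M_0 > u,\, M_i > u)\) is given by \eqref{eq:integral} with an
extra factor \(\one\{M_i > u\}\) in the integrand. By dominated convergence, the
expectation then tends to 0.
\end{proof}

It remains to combine the lemmas and evaluate the thresholds. We will use the
fact that, for any positive sequences \(\tau\) and \(\tau'\),
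\begin{equation}
\label{eq:concave}
\tau' \sim \tau \quad \Longrightarrow \quad 1 - e^{-\tau'} \sim 1 - e^{-\tau}.
\end{equation}
This holds because \((1 - e^{-\tau'})/(1 - e^{-\tau})\) lies between 1 and
\(\tau'/\tau\), by concavity.

\begin{proof}[Proof of Theorem~\ref{thm:result}]
It suffices to prove convergence along an arbitrary sequence
\(\gamma = \gamma(n) \in \Gamma_n\). Write \(j = j_n\), \(a = a(j)\) and
\(x = x(\gamma)\). Let \(u\) be either of the two thresholds, and set
\(\tau \coloneqq 2^j \mu(u)\). Since \(x \ge x(\gamma_0)\), we have
\(u \ge a/2\) for large \(n\); in particular, \(u \to \infty\).

\medskip\noindent\emph{Long intervals.}
The sequence \((M_i)\) is stationary, and \(M_i\) depends only on those \(Z_k\)
with \(\abs{k - i - t_0 + \tfrac12} \le K\). By Lemma~\ref{lem:period}, we may
thus apply Lemma~\ref{lem:union} to the events \(\{M_i > u\}\), with \(m = 2K\),
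\(p \sim \mu(u)\) and \(\varepsilon \to 0\). For any integers \(T \sim 2^j\), we
have \(-T \log(1-p) \sim \tau\), so by \eqref{eq:concave},
\[\P\Bigl(\max_{1 \le i \le T} M_i > u\Bigr) \sim 1 - (1-p)^T
\sim 1 - e^{-\tau}.\]
An interval \(I\) of length \(2^j + O(1)\) contains one union of \(2^j + O(1)\)
consecutive periods \([t_0 + i - \tfrac12, t_0 + i + \tfrac12]\), and is
contained in another. Hence also
\(\P(\sup_I \abs{X} > u) \sim 1 - e^{-\tau}\).

\medskip\noindent\emph{The estimator.}
This reduction follows \citet{bull}. By (W1) and the orthogonal invariance of
Gaussian noise, \(\fh(j) - \E \fh(j)\) has the law of
\(\sigma \sum_k Z_k \varphi_{j,k}\). Divide this function by \(c(j)\), and
evaluate it at \(2^{-j} t\), for \(t \in [0, 2^j]\). In case (i), the result is
\(X(t)\).

In case (ii), by (W2), the result equals \(X(t)\) on \([L, 2^j - L]\), and is
bounded elsewhere by \(C \max_{k \in F} \abs{Z_k}\), for a set \(F\) of at most
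\(C\) indices. Here \(L\) and \(C\) do not depend on \(j\). The bound exceeds
\(u\) with probability at most \(2C e^{-u^2/(2C^2)}\). As \(u \ge a/2\), this is
exponentially small in \(j\), and so is \(o(\gamma_n)\). In both cases, then,
\begin{equation}
\label{eq:tail}
P_j(u) = (1 + o(1))(1 - e^{-\tau}) + o(\gamma).
\end{equation}

\medskip\noindent\emph{The thresholds.}
As \(l \to \infty\) through real values, \(b(l) \sim a(l)\), and
\[b(l)^2 = 2 l \log 2 - \log(\pi l \log 2) + \log(1+\ups) + o(1).\]
It follows that \(\mu(b(l)) \sim 2^{-l}\). For \(u = b(j + x/\log 2)\), we
therefore have \(\tau \sim e^{-x}\). By \eqref{eq:concave},
\(1 - e^{-\tau} \sim 1 - \exp(-e^{-x}) = \gamma\), and \eqref{eq:tail} gives
\eqref{eq:main}.

For \eqref{eq:affine}, write \(b = b(j)\) and \(y = x/a\), so that
\(u = b + y\). Then
\[\tau e^x = 2^j \mu(b)\, \frac{b}{b+y}\,
\exp\bigl((a-b)y - y^2/2\bigr).\]
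Passing to subsequences, we may assume that \(y \to y_\infty \in [0, \infty]\).
Since \(2^j \mu(b) \to 1\) and \(a - b \to 0\), we get
\(\tau e^x \to e^{-y_\infty^2/2}\). If \(y_\infty = 0\), then
\(1 - e^{-\tau} \sim \gamma\) as before. Otherwise \(x \to \infty\) and
\(\tau \to 0\), so \((1 - e^{-\tau})/\gamma \sim \tau e^x\). Either way,
\eqref{eq:tail} shows that \(\gamma^{-1} P_j(u) - e^{-y^2/2} \to 0\), which is
\eqref{eq:affine}.
\end{proof}

{\footnotesize
\begin{thebibliography}{14}

\bibitem[Arratia et~al.(1989)Arratia, Goldstein, and Gordon]{arratia}
Arratia R, Goldstein L, and Gordon L.
\newblock Two moments suffice for Poisson approximations: the Chen-Stein method.
\newblock \emph{The Annals of Probability}, 17:9--25, 1989.

\bibitem[Bickel and Rosenblatt(1973)]{bickel}
Bickel P J and Rosenblatt M.
\newblock On some global measures of the deviations of density function
estimates.
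\newblock \emph{The Annals of Statistics}, 1:1071--1095, 1973.

\bibitem[Bull(2011)]{bull}
Bull A D.
\newblock A Smirnov-Bickel-Rosenblatt theorem for compactly-supported wavelets.
\newblock arXiv:1110.4961, 2011.
\newblock Journal version in \emph{Constructive Approximation}, 2013,
doi:10.1007/s00365-013-9181-7.

\bibitem[Cohen et~al.(1993)Cohen, Daubechies, and Vial]{cohen}
Cohen A, Daubechies I, and Vial P.
\newblock Wavelets on the interval and fast wavelet transforms.
\newblock \emph{Applied and Computational Harmonic Analysis}, 1:54--81, 1993.

\bibitem[Gin\'e and Nickl(2010)]{gine}
Gin\'e E and Nickl R.
\newblock Confidence bands in density estimation.
\newblock \emph{The Annals of Statistics}, 38:1122--1170, 2010.

\bibitem[Hashorva et~al.(2013)Hashorva, Korshunov, and Piterbarg]{hashorva}
Hashorva E, Korshunov D, and Piterbarg V I.
\newblock Asymptotic expansion of Gaussian chaos via probabilistic approach.
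\newblock arXiv:1307.5857, 2013.

\bibitem[H\"usler(1999)]{husler}
H\"usler J.
\newblock Extremes of Gaussian processes, on results of Piterbarg and Seleznjev.
\newblock \emph{Statistics \& Probability Letters}, 44:251--258, 1999.

\bibitem[Konakov et~al.(2020)Konakov, Panov, and Piterbarg]{konakov}
Konakov V, Panov V, and Piterbarg V.
\newblock Extremes of Gaussian non-stationary processes and maximal deviation of
projection density estimates.
\newblock arXiv:2005.11249, 2020.

\bibitem[Kuriki et~al.(2021)Kuriki, Takemura, and Taylor]{kuriki}
Kuriki S, Takemura A, and Taylor J E.
\newblock The volume-of-tube method for Gaussian random fields with
inhomogeneous variance.
\newblock arXiv:2108.02118, 2021.

\bibitem[Pickands(1969)]{pickands}
Pickands J.
\newblock Upcrossing probabilities for stationary Gaussian processes.
\newblock \emph{Transactions of the American Mathematical Society}, 145:51--73,
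1969.

\bibitem[Piterbarg(1996)]{piterbarg}
Piterbarg V I.
\newblock \emph{Asymptotic Methods in the Theory of Gaussian Processes and
Fields}.
\newblock American Mathematical Society, Providence, RI, 1996.

\bibitem[Piterbarg and Seleznjev(1994)]{seleznjev}
Piterbarg V and Seleznjev O.
\newblock Linear interpolation of random processes and extremes of a sequence of
Gaussian nonstationary processes.
\newblock Technical report 446, University of North Carolina, Chapel Hill, 1994.

\bibitem[Smirnov(1950)]{smirnov}
Smirnov N V.
\newblock On the construction of confidence regions for the density of
distribution of random variables.
\newblock \emph{Doklady Akad.\ Nauk SSSR}, 74:189--191, 1950.

\bibitem[Watson(1954)]{watson}
Watson G S.
\newblock Extreme values in samples from \(m\)-dependent stationary stochastic
processes.
\newblock \emph{The Annals of Mathematical Statistics}, 25:798--800, 1954.

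\end{thebibliography}}

\end{document}
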